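# Online matching in the cube by one variance computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Yu proved that online metric matching in $[0,1]^d$, $d\ge3$, with adversarial servers and i.i.d. requests from a smooth distribution, has an $O(1)$-competitive algorithm in balanced and unbalanced markets. Their proof combines an algorithm that solves an assignment problem at every arrival with convergence rates from optimal transport. We give a proof that uses neither. Each request walks down a binary partition of the cube and is redrawn whenever it is forced into the wrong half. The number of forced moves at a cell then has an exact second moment, and a geometric series finishes the proof. The same argument covers $d=1$. A short separate argument covers $d=2$, so we recover their competitive ratios for smooth distributions and their regret bounds in every dimension.

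## 1. The theorem

A list $S$ of $m\ge n$ servers is placed arbitrarily in $Q=[0,1]^d$. Requests $R=(r_1,\dots,r_n)$ are drawn independently from a distribution $\mu$ on $Q$ and arrive one at a time. The algorithm knows $S$, $n$ and $\mu$. It must match each request on arrival to an unused server, and it pays their Euclidean distance.

Let $M(S,R)$ be the minimum cost of matching all of $R$ into $S$. Write $\mathrm{OPT}=\mathbb E\,M(S,R)$, and write $\mathrm{ALG}$ for the expected total cost of the algorithm. Put $\kappa=m/n$. Call $\mu$ *$\beta$-smooth* if it is at most $\beta$ times Lebesgue measure.

**Theorem** (Yang and Yu [1], here with explicit constants). *There is an online algorithm with the following guarantees for all $m\ge n\ge1$ and all $S$.*

*(a) For every $\mu$,*

$$
\mathrm{ALG}-\mathrm{OPT}\le
\begin{cases}
7\sqrt n, & d=1,\\
4\sqrt n\,(1+\sqrt{\ln n}), & d=2,\\
15\sqrt d\; n^{1-1/d}, & d\ge3.
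\end{cases}
$$

*(b) For every $\beta$-smooth $\mu$,*

$$
\frac{\mathrm{ALG}}{\mathrm{OPT}}\le
\begin{cases}
1+140\,\beta\kappa\sqrt n, & d=1,\\
1+60\sqrt{\beta\kappa}\,(1+\sqrt{\ln n}), & d=2,\\
1+300\,(\beta\kappa)^{1/d}, & d\ge3.
\end{cases}
$$

Part (a), divided by $n$, is Theorem 7 of [1], in the numbering of the arXiv version. Part (b) gives Theorems 5 and 6. Its last line is the headline result of [1].

Yang and Yu present these results as applications of a general reduction (their Theorems 1 and 2). That reduction needs only the triangle inequality, and I do not claim to simplify it. It is reproved in Section 3.1 and Remark 1. The substantial work comes after the reduction, and that is the part replaced here. Their separate results on adversarial requests, with or without predictions, are not treated.

## 2. Previous proofs and what is new

**The original proof.** Let $a_k$ be the expected optimal matching cost between two independent $k$-samples from $\mu$. The proof in [1] has four ingredients.

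1. A reduction to servers sampled from $\mu$ (see also [2]).
2. The SOAR algorithm of Chen, Kanoria, Kumar and Zhang [3]. It simulates the future, solves an assignment problem at each arrival, and has expected cost $\sum_{k\le n}a_k/k$.
3. Cited upper bounds on $a_k$, including those of Talagrand [4] and Dobrić and Yukich [5].
4. A lower bound on OPT, obtained by integrating over Voronoi cells.

**Other results.** For $m=n$, Gupta, Guruganesh, Peng and Wajc [6] obtained the ratio $O((\log\log\log n)^2)$ in general metrics. Three recent papers improve this to a constant [7, 8, 9]. The simplest of them, by Bansal et al. [7], gives the ratio 11. It uses ingredients 1 and 2, and then proves a growth bound for $a_k$ using a Pólya urn, duality and exponential order statistics. For $m=n$ these results are stronger than (b). They treat neither $m>n$ nor the rates in (a).

Hierarchical partitions have also been used. Kanoria [10] analyses a hierarchical greedy algorithm for uniformly distributed points. Li, Vitercik and Yang [11] analyse general-purpose tree algorithms on a fixed tree embedding. They obtain a constant ratio for $m=n$ and $d\ne2$, even for non-identical smooth distributions with one sample from each.

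**What is new.** The difficulty with a hierarchical algorithm is that a displaced request takes a server needed by another request. Overflow at coarse scales therefore causes more overflow at fine scales. Two choices remove this interaction from the analysis.

- Each cell is cut into only *two* parts, so overflow crosses the cut in only one direction.
- A displaced request is *redrawn* from $\mu$ conditioned on its new cell, so it has the same law as a request that started there.

The result is an exact identity for each cell, with no recursion between scales. To my knowledge this identity and the resulting proof are new.

For $d\ne2$ the identity replaces both ingredients 2 and 3. What remains is the geometric sum from the classical dyadic proof of the *offline* bound on $a_n$, an argument going back to Dudley [12]. Thus the entire online analysis is about as long as an elementary proof of ingredient 3 alone. It uses no duality, no re-solving and no cited matching theorem. Ingredient 4 is replaced by a standard union bound.

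For $d=2$ the saving is smaller. I keep SOAR, include its short analysis, and replace Talagrand's theorem by an integration along line segments.

## 3. The proof for $d\ne2$

### 3.1 Ghosts

This step is the reduction of [1, 2]. Before any request arrives, draw independent points $Y=(y_1,\dots,y_n)$ from $\mu$, called *ghosts*, and match them optimally into $S$. Since $Y$ has the same law as $R$, this matching has expected cost OPT.

We will assign each request online to a free ghost, and give it that ghost's server. If $G$ is the total distance from the requests to their ghosts, the triangle inequality gives

$$
\mathrm{ALG}\le \mathrm{OPT}+\mathbb E\,G. \tag{1}
$$

### 3.2 The algorithm

Cut $Q$ in half, cut each half in half, and so on, cycling through the coordinate directions. Points on a cut belong to the upper half. Stop at depth $L=\lceil\log_2 n\rceil$. This gives a binary tree of *cells*. The $2^\ell$ cells at depth $\ell$ partition $Q$. Each of their sides has been halved at least $\ell/d-1$ times, so their diameter is at most

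$$
D_\ell=2\sqrt d\;2^{-\ell/d}.
$$

> **Rule.** When a request $r$ arrives, start at the root with the point $x=r$. While the current cell $P$ is not a leaf, do the following.
>
> - If the child of $P$ containing $x$ has a free ghost, enter that child.
> - Otherwise, replace $x$ by a fresh sample from $\mu$ conditioned on the other child, and enter the other child. Call this a *detour at $P$*.
>
> On reaching a leaf, assign $r$ to the free ghost of lowest index in it.

The current cell always contains $x$ and a free ghost, so the rule never gets stuck. Cells of $\mu$-measure zero almost surely contain no ghosts and are never entered. We ignore them.

### 3.3 Counting detours

**Lemma.** *Let $P$ be a cell with children $A$ and $B$, and let $p=\mu(A)/\mu(P)$. The total number $X_P$ of detours at $P$ satisfies*

$$
\mathbb E\,X_P^2=2p(1-p)\,n\mu(P)\le \tfrac12\,n\mu(P).
$$

*Proof.* **The law of the current point.** Condition on the ghosts and on all earlier rounds. This fixes which cells have free ghosts. Given also that the present round enters a cell $C$, the point with which it enters has law $\mu(\cdot\mid C)$.

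Indeed, this holds at the root. A child $C$ is entered either because a point with the parent's conditional law fell in $C$, or by a detour with a fresh sample. In both cases the law is $\mu(\cdot\mid C)$.

**A formula for $X_P$.** Let $g(C)$ be the initial number of ghosts in a cell $C$. All $n$ ghosts are eventually used, so exactly $g(C)$ rounds enter $C$. Let $h$ be the number of rounds that enter $P$ with their point in $A$. Then

$$
h-g(A)=\#\{\text{detours from }A\text{ to }B\}-\#\{\text{detours from }B\text{ to }A\}.
$$

All detours at $P$ lead away from whichever child runs out of free ghosts first. One of the two counts is therefore zero, and

$$
X_P=|h-g(A)|.
$$

**The second moment.** Put $\varphi=\mathbf 1_A-p\mathbf 1_P$. Let $\xi_t=\varphi(x)$ if round $t$ enters $P$ with the point $x$, and let $\xi_t=0$ if it does not enter $P$. Then

$$
h-g(A)=\bigl(h-p\,g(P)\bigr)-\bigl(g(A)-p\,g(P)\bigr)
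=\sum_{t=1}^n\xi_t-\sum_{i=1}^n\varphi(y_i).
$$

Under $\mu(\cdot\mid P)$, the function $\varphi$ has mean $0$ and variance $p(1-p)$. By the first step, each term of the sequence $\varphi(y_1),\dots,\varphi(y_n),\xi_1,\dots,\xi_n$ has mean zero given the preceding terms. So the cross terms vanish, and

$$
\mathbb E\,X_P^2=p(1-p)\Bigl(\sum_{t=1}^n\Pr[\text{round }t\text{ enters }P]+\sum_{i=1}^n\Pr[y_i\in P]\Bigr).
$$

Both sums equal $\mathbb E\,g(P)=n\mu(P)$. ∎

### 3.4 Proof of (a)

A request that makes no detour lies in the same leaf as its ghost. Any other request lies, together with its ghost, in the cell where it made its first detour. Hence

$$
G\le nD_L+\sum_{\ell=0}^{L-1}D_\ell\sum_{P\text{ at depth }\ell}X_P .
$$

By the Lemma and Cauchy–Schwarz, the inner sum has expectation at most $\sum_P\sqrt{n\mu(P)/2}\le\sqrt{n2^\ell/2}$. Since $2^L\ge n$,

$$
\mathbb E\,G\le 2\sqrt d\;n^{1-1/d}+\sqrt{2dn}\,\sum_{\ell=0}^{L-1}2^{\ell(1/2-1/d)}. \tag{2}
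$$

- For $d\ge3$, the terms of the sum grow by a factor of at least $2^{1/6}$, and none exceeds $n^{1/2-1/d}$. As $\sqrt2/(1-2^{-1/6})<13$, we get $\mathbb E\,G\le15\sqrt d\,n^{1-1/d}$.
- For $d=1$, we have $\sqrt2/(1-2^{-1/2})<5$, so $\mathbb E\,G\le2+5\sqrt n\le7\sqrt n$.

With (1), this proves (a) for $d\ne2$. ∎

### 3.5 Part (a) implies part (b), in every dimension

The unit ball in $\mathbb R^d$ has volume at most

$$
\int_{\mathbb R^d}e^{d(1-|x|^2)/2}\,dx=(2\pi e/d)^{d/2}\le(5/\sqrt d)^d .
$$

Let $\rho=\frac{\sqrt d}{10}(\beta m)^{-1/d}$. The balls of radius $\rho$ around the $m$ servers have total $\mu$-measure at most $\beta m(5\rho/\sqrt d)^d=2^{-d}\le\frac12$. So, with probability at least $\frac12$, a request is at distance at least $\rho$ from every server. Therefore

$$
\mathrm{OPT}\ge\frac{n\rho}{2}=\frac{\sqrt d}{20}\,(\beta\kappa)^{-1/d}\,n^{1-1/d}.
$$

Dividing (a) by this bound gives (b). ∎

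This completes the proof for $d\ne2$, including the headline result.

## 4. The plane

For $d=2$ all scales contribute equally to (2), which gives only $O(\sqrt n\log n)$. To obtain $O(\sqrt{n\log n})$, we keep the ghosts and inequality (1), and change the assignment rule.

### 4.1 The rule

This is SOAR, with its known analysis [3]. When $k$ ghosts are free, draw $k-1$ fresh points from $\mu$ and insert the real request among them at a uniformly random position. Match the resulting list $Z$ optimally to the free ghosts, breaking ties lexicographically. Assign the request to its partner.

Given the ghosts and the past, $Z$ is an i.i.d. sample, and the position of the real request is uniform and independent of $Z$. So the request uses a uniformly random edge of the matching. In particular, it takes a uniformly random free ghost, wherever the ghosts lie.

By induction, the set of free indices is independent of $Y$, so the free ghosts form an i.i.d. $k$-sample. This round therefore costs $a_k/k$ in expectation, and

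$$
\mathbb E\,G=\sum_{k=1}^n\frac{a_k}{k}. \tag{3}
$$

### 4.2 Bounding $a_k$

The strategy of smoothing and then estimating an $L^2$ norm comes from Ambrosio, Stra and Trevisan [13] and Bobkov and Ledoux [14]. In place of their heat kernels and Fourier series, we use the line segments from the textbook proof of the Poincaré inequality.

For lists $Y,Z$ of $k$ points,

$$
M(Y,Z)\le\sup_f\sum_{i=1}^k\bigl(f(y_i)-f(z_i)\bigr), \tag{4}
$$

where $f$ ranges over smooth functions on $\mathbb R^2$ with $|\nabla f|\le1$. Indeed, linear programming duality for the assignment problem gives numbers $u_i,w_j$ with $u_i-w_j\le|y_i-z_j|$ and $\sum u_i-\sum w_j=M(Y,Z)$. The 1-Lipschitz function $f(x)=\min_j(w_j+|x-z_j|)$ satisfies $f(y_i)\ge u_i$ and $f(z_j)\le w_j$. By convolution, it is a uniform limit of smooth 1-Lipschitz functions.

Put $\varepsilon=n^{-1/2}$, and let $U$ be uniform on $Q$. For $x\in Q$ and $0<t\le1$, the point $x_t=x+t(U-x)$ is uniform on the square $Q_{x,t}=(1-t)x+tQ$. This square lies in $Q$ and has area $t^2$. Define vector fields on $Q$ by

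$$
v_{x,t}(q)=\frac{q-x}{t^3}\,\mathbf 1\{q\in Q_{x,t}\},
\qquad
V_x=\int_\varepsilon^1v_{x,t}\,dt .
$$

For $f$ as in (4), the chain rule gives

$$
\frac{d}{dt}\,\mathbb E f(x_t)=\mathbb E\bigl[\nabla f(x_t)\cdot(U-x)\bigr]=\langle\nabla f,v_{x,t}\rangle,
$$

where the inner product is that of $L^2(Q;\mathbb R^2)$. Integrate from $\varepsilon$ to $1$. Since $x_1=U$ and $|x_\varepsilon-x|\le\sqrt2\,\varepsilon$,

$$
\bigl|f(x)-\mathbb Ef(U)+\langle\nabla f,V_x\rangle\bigr|\le\sqrt2\,\varepsilon .
$$

Substitute this into (4). The terms $\mathbb Ef(U)$ cancel and $\|\nabla f\|_2\le1$, so

$$
M(Y,Z)\le2\sqrt2\,k\varepsilon+\Bigl\|\sum_{i=1}^k(V_{z_i}-V_{y_i})\Bigr\|_2 . \tag{5}
$$

On $Q_{x,t}$ we have $|q-x|\le\sqrt2\,t$. Hence $\|v_{x,t}\|_\infty\le\sqrt2/t^2$ and $\|v_{x,t}\|_1\le\sqrt2$. It follows that, for every $x$,

$$
\|V_x\|_2^2\le2\int_\varepsilon^1\!\int_\varepsilon^t\|v_{x,s}\|_1\,\|v_{x,t}\|_\infty\,ds\,dt
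\le4\int_\varepsilon^1\frac{dt}{t}=2\ln n .
$$

Now let all $2k$ points be independent samples from $\mu$. The summands in (5) are independent and centred. Each has second moment at most $2\,\mathbb E\|V_{y_1}\|_2^2\le4\ln n$. Therefore

$$
a_k\le\frac{2\sqrt2\,k}{\sqrt n}+2\sqrt{k\ln n}.
$$

Using (3) and $\sum_{k\le n}k^{-1/2}\le2\sqrt n$, we obtain

$$
\mathbb E\,G\le2\sqrt{2n}+4\sqrt{n\ln n}\le4\sqrt n\,(1+\sqrt{\ln n}).
$$

With (1), this proves (a) for $d=2$, and Section 3.5 gives (b). ∎

## 5. Remarks

**1. The general reduction.** The argument for (1) works in any metric space and for any list $Y$ of $n$ points. It shows that the total cost is at most $M(S,Y)+G$, and it adds no randomness once $Y$ is given. This is Theorem 1 of [1].

If $m=n$ and $Y$ is sampled from $\mu$, composing matchings through $S$ gives $a_n\le2\,\mathrm{OPT}$. A rule with $\mathbb E\,G\le\alpha a_n$ is then $(2\alpha+1)$-competitive. Together with (1), this is their Theorem 2.

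**2. Uniform requests.** For $m=n$ and uniform $\mu$, Theorem 3 of [1] gives the ratio $O(\sqrt d)$. For $d\ge3$, part (b) gives a constant independent of $d$. For $d=1,2$, a constant follows from (a), the inequality $\mathrm{OPT}\ge a_n/2$, and the classical lower bounds for uniform samples. These are $a_n=\Omega(\sqrt n)$ on the interval and $a_n=\Omega(\sqrt{n\log n})$ on the square [15]. They are used only in this remark.

**3. Running time.** The algorithm of Section 3 solves one assignment problem, before any request arrives. Each request then takes $\lceil\log_2n\rceil$ steps down the tree, with at most one conditional sample per step.
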